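\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\epf}{\ensuremath{\diamondsuit}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\ec}{\mathcal{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title{On rank two bundles on $\PP^n$ with a one-parameter symmetry.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In codimension two, Hartshorne's conjecture (\cite{Ha}) predicts that smooth subvarieties of $\PP^n(\CC)$ are complete intersections for $n\geq 7$, and the same is expected for $n=6$. Equivalently, rank two vector bundles on these spaces should split. Two special cases have attracted attention of their own. The first asks whether a bundle with the Chern classes of a split bundle must split; this is the problem of ``numerical complete intersections'' considered by Ellia and Franco (\cite{EF}). The second, due to Koll\'ar and Peskine, asks whether a limit of split rank two bundles on $\PP^3$ is split (see \cite{EH}, \cite{Ku}). The answer to the latter is negative in positive characteristic (\cite{MK}).

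The known results are mainly of two kinds. Those of the first kind bound the degree $d$, the speciality $e$ (where $\omega_X\simeq\oc_X(e)$), or the least degree of a hypersurface containing $X$ (\cite{BVdV}, \cite{Ran}, \cite{BC}, \cite{HS}, \cite{EF}, \cite{EFG}). These bounds are polynomial in $n$. If the discriminant $c_1^2-4c_2$ is not a square, the Schwarzenberger conditions and estimates for the least quadratic non-residue give much more (see \cite{EFG}), but they give nothing when it is a square. Results of the second kind assume a torus of symmetries: a maximal torus of $PGL(n+1)$ in \cite{Ka} and \cite{Kl}, certain special subtori in \cite{IS}.

Here we consider an arbitrary torus of dimension one. We prove (see Theorem \ref{limit}, Theorem \ref{num}, Theorem \ref{low} and Corollary \ref{lowX}):

\begin{theorem}
\label{main}
Let $G=\Gm$ act non-trivially on $\PP^n$.
\begin{enumerate}
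\item Let $n\geq 3$ and let $\ec$ be a $G$-equivariant rank two bundle on $\PP^n\times Spec\,\CC[[t]]$, with $G$ acting trivially on the second factor. If the generic fibre of $\ec$ splits, so does the special fibre.
\item Let $n\geq 4$ and let $E$ be a $G$-equivariant rank two bundle on $\PP^n(\CC)$. If $E$ has the equivariant Chern classes of a sum of two equivariant line bundles, then $E$ splits.
\item There are absolute constants $c>0$ and $n_0$ with the following property, in any characteristic. Let $X\subset\PP^n$, $n\geq n_0$, be a $G$-invariant, subcanonical, locally complete intersection subscheme of codimension two. If
$$d+|e|\leq n^{c\log\log n},$$
then $X$ is a complete intersection.
\end{enumerate}
\end{theorem}

The first two statements settle the equivariant forms of the two problems above, with no bound on the Chern classes or on the weights. The third goes beyond every power of $n$, whatever the discriminant. For smooth $X$ it is not new over $\CC$: such an $X$ is uniruled and \cite{BC} applies. Its interest lies in singular and non-reduced subschemes, such as the zero loci of minimal sections studied in \cite{EF}, and in the corresponding statement for bundles (Theorem \ref{low}).

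These results fall short of Hartshorne's conjecture. We cannot remove the symmetry, and even with it we do not treat arbitrary Chern classes.

Our approach is as follows. An equivariant bundle is trivial outside a coordinate hyperplane of extreme weight, so it is given by a family of lattices along this hyperplane. To this family we attach polynomials $\tau_0,\dots,\tau_N$ without common zero, whose bidegrees depend quadratically on the index. In the situations (1) and (2) this dependence is affine, up to a scalar factor. A concavity argument then turns the family into a congruence between two polynomials with triangular Newton polygons. This congruence is impossible because a sum of squared moduli, taken over roots of unity, cannot vanish (Lemma \ref{pos}); it is the only place where characteristic zero is used. For (3) we compare the families attached to two hyperplanes. Each further fixed point gives an integral point on one of two hyperbolas, and we count these points with the divisor function.

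The description of a degeneration of the trivial bundle by a map to the affine Grassmannian is the one used by S. Kumar in \cite{Ku}, and the $\tau_j$ are the extremal Pl\"ucker coordinates of that map. The idea of describing rank two bundles by data on a hyperplane goes back to Mohan Kumar (\cite{MK2}).

\section{Generalities.}

\emph{Notations.}
\par
In this section $\kk$ is an algebraically closed field of any characteristic and $n\geq 2$. We choose coordinates $y_0,\dots,y_n$ of weights $w_0,\dots,w_n\in\ZZ$ for $G$; the weights are not all equal. The ring $S=\kk[y_0,\dots,y_n]$ is graded by $\Lambda=\ZZ^2$, the bidegree of $y_i$ being $\chi_i=(1,w_i)$. We write $p_i$ for the coordinate points. An equivariant bundle $E$ on $\PP^n$ is identified with its pull-back to $\Af^{n+1}\setminus\{0\}$, and its module of sections is bigraded.

By Horrocks' theorem (\cite{Ho}), $E$ splits as soon as it splits on one linear subspace of dimension at least two. We will use this freely to pass to coordinate subspaces.

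For a finitely generated bigraded $S$-module $M$ with a finite bigraded free resolution $F_\bullet$, set
$$ch(M)=\sum_i(-1)^i\sum_g \exp(\deg g)\in\prod_{r\geq 0}Sym^r\Lambda_\QQ ,$$
where $g$ runs through a homogeneous basis of $F_i$. This depends only on the Hilbert series of $M$. If $M$ has finite length, $ch(M)$ vanishes in degrees $\leq n$. Hence, if $M$ represents the rank two bundle $E$, the class
$$D(E)=4\,ch_2(M)-ch_1(M)^2\in Sym^2\Lambda_\QQ$$
depends only on $E$. It is the equivariant version of $c_1^2-4c_2$. It does not change under restriction to a coordinate subspace of dimension at least two. If $M$ is free with generators of bidegrees $\alpha,\beta$, then $D(E)=(\alpha-\beta)^2$.

\begin{notations}
\label{lat}
Let $R=\kk[y_1,\dots,y_n]$ and $U=\Af^n\setminus\{0\}$. Let $t$ be a variable of bidegree $\chi_0$; here we allow $\chi_0=0$. Let $F=\oc_U[t]e_1\oplus\oc_U[t]e_2$, with $e_i$ homogeneous of bidegree $\varepsilon_i$.

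A \emph{family of lattices} is a bigraded $\oc_U[t]$-submodule $M\subset F$ such that $V=F/M$ is locally free over $\oc_U$, of some rank $N$, and is killed by $t^N$.

The line bundle $\det V$ has a homogeneous generator $\omega$, of bidegree $\nu$ say. For $0\leq j\leq N$ we define $\tau_j\in R$ by
$$e_1\wedge te_1\wedge\dots\wedge t^{j-1}e_1\wedge e_2\wedge te_2\wedge\dots\wedge t^{N-j-1}e_2=\tau_j\,\omega .$$
The polynomial $\tau_j$ is zero or homogeneous of bidegree
\begin{equation}
\label{P}
P(j)=j\varepsilon_1+(N-j)\varepsilon_2+\left[\binom{j}{2}+\binom{N-j}{2}\right]\chi_0-\nu .
\end{equation}
Thus $P(j)-j^2\chi_0$ is an affine function of $j$.
\end{notations}

\begin{lemma}
\label{tau}
With notations as in \ref{lat}:
\begin{enumerate}
\item The $\tau_j$ have no common zero on $U$.
\item If some $\tau_j$ is a non-zero constant, then $M$ has a homogeneous basis over $\oc_U[t]$.
\end{enumerate}
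\end{lemma}

\textbf{Proof.}
1) At a point $y\in U$, let $a$ be the dimension of $V(y)/\kk[t]e_2$. Then $e_1,\dots,t^{a-1}e_1$ is a basis of this quotient, and $e_2,\dots,t^{N-a-1}e_2$ is a basis of $\kk[t]e_2$. So $\tau_a(y)\neq 0$.

2) The $N$ monomials defining $\tau_j$ form a basis of $V$. Expanding $t^je_1$ and $t^{N-j}e_2$ in this basis gives two homogeneous sections $g_1,g_2$ of $M$. The quotient $F/(g_1,g_2)$ is spanned by the same $N$ monomials and maps onto $V$, so it equals $V$. \epf
\bigskip

Consequently, if no $\tau_j$ is a non-zero constant, then for each $i\geq 1$ there is an index $j$ with $\tau_j(p_i)\neq 0$, and for every such index
\begin{equation}
\label{fix}
P(j)=m\chi_i \quad\mbox{for some integer } m>0 .
\end{equation}

\begin{lemma}
\label{conic}
Let $E$ be an equivariant rank two bundle on $\PP^n$. Assume that the numbers $w_i-w_0$, $i\geq 1$, are all positive or all negative. Then $E$ defines a family of lattices with $t=y_0$, and $E$ splits if some $\tau_j$ is a non-zero constant. Moreover, for every $j$,
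\begin{equation}
\label{D}
D(E)=\eta_j^2-4\chi_0P(j),\quad\mbox{where } \eta_j=\varepsilon_1-\varepsilon_2+(2j-N)\chi_0 .
\end{equation}
\end{lemma}

\textbf{Proof.}
Let $M$ be the module of sections of $E$. The coordinate ring of the chart $t\neq 0$ of $\PP^n$ is positively (or negatively) graded by $G$, so finitely generated graded projective modules over it are graded free. Hence $M[t^{-1}]$ has a homogeneous basis $e_1,e_2$. Dividing the $e_i$ by a power of $t$, we may assume $M\subset Se_1\oplus Se_2$.

Outside the origin this inclusion is locally given by a square matrix whose determinant is a unit times $t^N$, for some $N$. The matrix remains injective over each point of $U$. So the cokernel $V$ is flat over $U$, of rank $N$, and killed by $t^N$. The splitting criterion is Lemma \ref{tau}, since the complement of $U\times\Af^1$ has codimension at least two.

As an $R$-module $V$ has character $N+\nu+\cdots$, so as an $S$-module it has character $(1-\exp\chi_0)(N+\nu+\cdots)$. Therefore
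$$ch_1(M)=\varepsilon_1+\varepsilon_2+N\chi_0,\qquad
ch_2(M)=\tfrac12(\varepsilon_1^2+\varepsilon_2^2+N\chi_0^2)+\chi_0\nu .$$
The same formulas hold for the free module $St^je_1\oplus St^{N-j}e_2$, with $\nu+P(j)$ in place of $\nu$. The discriminant of this module is $\eta_j^2$, and subtracting we get (\ref{D}). \epf

\begin{lemma}
\label{mult}
Let $E$ be an equivariant rank two bundle on $\PP^n$ which does not split.
\begin{enumerate}
\item No three of the weights $w_i$ are equal.
\item If $D(E)=\lambda^2$ with $\lambda\in\Lambda_\QQ$, then in the situation of Lemma \ref{conic} we have $P(j)=(j-j^*)(j\chi_0+\beta)$ for some $j^*\in\QQ$, $\beta\in\Lambda_\QQ$.
\item If $D(E)=\lambda^2$, the weights $w_i$ are pairwise distinct.
\end{enumerate}
\end{lemma}

\textbf{Proof.}
1) Otherwise, restricting to a coordinate $\PP^3$, we may assume $n=3$ and $w_1=w_2=w_3\neq w_0$. If $\tau_j\neq 0$ then $P(j)\in\QQ\chi_1$. This is an equation of degree two in $j$, so at most two of the $\tau_j$ are non-zero. They are non-constant forms in three variables, hence have a common zero on $U$, contradicting Lemma \ref{tau}.

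2) By (\ref{D}), $4\chi_0P(j)=(\eta_j-\lambda)(\eta_j+\lambda)$. Changing the sign of $\lambda$ if necessary, $\eta_j-\lambda$ is a multiple of $\chi_0$, that is, $\eta_j-\lambda=2(j-j^*)\chi_0$.

3) Otherwise we may assume $n=2$ and $w_1=w_2\neq w_0$. By 2), $P(j)$ is a non-zero multiple of $\chi_1$ for at most one $j$. A single non-constant form in two variables has a zero on $U$, and we conclude as in 1). \epf

\section{Limits of split bundles and numerically split bundles.}

In this section the ground field is $\CC$.

\subsection{Preliminaries.}

\begin{notations}
For $a=a_0+a_1t+\dots+a_{N-1}t^{N-1}$ and $0\leq r\leq N$ we set
$$\sigma_r(a)=\det(a_{N-r+p-q})_{0\leq p,q<r},$$
where $a_i=0$ for $i<0$. If $a_i$ is given the bidegree $(1,i)$, then $\sigma_r$ is homogeneous of bidegree $(r,r(N-r))$.
\end{notations}

If $V$ is the free module of rank one over $\oc[t]/(t^N)$ with generator $e_1$, and $e_2=ae_1$, then
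\begin{equation}
\label{sig}
\tau_{N-r}=\pm\,\sigma_r(a)\,\tau_N .
\end{equation}
If moreover $a_0=1$ and $b$ is the inverse of $a$ modulo $t^N$, exchanging $e_1$ and $e_2$ gives
\begin{equation}
\label{inv}
\sigma_{N-r}(b)=\pm\,\sigma_r(a).
\end{equation}

\begin{lemma}
\label{deg}
Let $a_0,\dots,a_{N-1}$ be polynomials in some variables, and let $\delta$ be the degree defined by giving rational weights to these variables. Suppose that $\delta(\sigma_r(a))\leq\alpha r+\beta r(N-r)$ for $1\leq r\leq N$. Then $\delta(a_i)\leq\alpha+\beta i$ for every $i$.
\end{lemma}

\textbf{Proof.}
If $a_i$ is the first non-zero coefficient of a point $a\in\CC^N$, then $\sigma_{N-i}(a)=a_i^{N-i}$. So the forms $\sigma_1,\dots,\sigma_N$ vanish simultaneously only at the origin, and the polynomial ring in the $a_i$ is finite over the subring they generate. Thus $a_i$ satisfies a universal equation
$$a_i^m+f_1a_i^{m-1}+\dots+f_m=0,$$
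where $f_l$ is a polynomial in the $\sigma_r$, homogeneous of bidegree $(l,li)$. By assumption $\delta(f_l)\leq l(\alpha+\beta i)$. If $\delta(a_i)>\alpha+\beta i$, the first term would have larger degree than all the others. \epf

\subsection{A congruence in two variables.}

\begin{lemma}
\label{pos}
Let $0<s<s'<N$ be integers. Let $A$, $B$ be finite linear combinations, with constant term $1$, of monomials $u^pv^q$, where $p,q\in\QQ_{\geq 0}$ and $p+q\in\ZZ$. Assume that:
\begin{enumerate}
\item the monomials of $A$ satisfy $\frac{p}{N-s}+\frac{q}{N-s'}\leq 1$;
\item the monomials of $B$ satisfy $\frac{p}{s}+\frac{q}{s'}\leq 1$;
\item the monomials of $AB-1$ satisfy $p+q\geq N$.
\end{enumerate}
If $A(u,0)\neq 1$, then neither $A$ nor $B$ involves $v$.
\end{lemma}

\textbf{Proof.}
The polynomials $f=A(u,0)$ and $g=B(u,0)$ have degrees at most $N-s$ and $s$. So $fg=1-\kappa u^N$, and $\kappa\neq 0$ because $f$ is not constant. Rescaling $u$, we may assume
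$$fg=1-u^N .$$
In particular $f$ has $N-s$ simple roots, all of modulus one, and none of them is a root of $g$.

Suppose that $v$ occurs in $A$ or $B$, and let $\epsilon>0$ be its least positive exponent. Write
$$A=f+(v/u)^\epsilon f_1(u)+\cdots,\qquad B=g+(v/u)^\epsilon g_1(u)+\cdots,$$
where the omitted terms have higher order in $v$. Here $f_1$, $g_1$ are ordinary polynomials, not both zero. Their exponents are the numbers $p+\epsilon$, so they are at least $\epsilon$. By (1) and (2),
$$\deg f_1<N-s,\qquad \deg g_1<s+\epsilon,\qquad \deg g_1\leq s'<N .$$
By (3), $f_1g+fg_1$ is divisible by $u^N$. Its degree is less than $N+\epsilon$, so
\begin{equation}
\label{first}
f_1g+fg_1=u^Nh(u),\qquad \deg h<\epsilon .
\end{equation}

Divide (\ref{first}) by $fg$. At a root $\zeta$ of $f$ we find that $f_1/f$ has residue $-\zeta h(\zeta)/N$. Since $\deg f_1<\deg f$, it follows that
$$\frac{f_1}{f}=\frac1N\sum_{f(\zeta)=0}\frac{h(\zeta)}{1-u/\zeta}.$$
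The left hand side vanishes to order at least $\epsilon$ at $u=0$. Hence
$$\sum_{f(\zeta)=0}h(\zeta)\zeta^{-i}=0\qquad\mbox{for all integers } 0\leq i<\epsilon .$$
Write $h=\sum_{i<\epsilon}h_iu^i$, multiply the $i$-th relation by $\overline{h_i}$, and add. As $\zeta^{-1}=\overline\zeta$, we obtain
$$\sum_{f(\zeta)=0}|h(\zeta)|^2=0 .$$
So all the residues vanish, and $f_1=0$. Now (\ref{first}) shows that $u^N$ divides $g_1$, whence $g_1=0$, a contradiction. \epf

\begin{remark}
The lemma fails in characteristic two: take $N=3$, $s=1$, $s'=2$, $A=1+u+v+u^2$ and $B=1+u+v+v^2$.
\end{remark}

\subsection{Families of lattices in four variables.}

\begin{proposition}
\label{four}
With notations as in \ref{lat}, let $n=4$ and assume that $w_1,\dots,w_4$ are not all equal. Assume that
$$P(j)=c(j)\,Q(j),$$
where $c:\QQ\to\QQ$ and $Q:\QQ\to\Lambda_\QQ$ are affine functions, and $c(j)>0$ whenever $\tau_j\neq 0$. Then some $\tau_j$ is a non-zero constant.
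\end{proposition}

\textbf{Proof.}
Assume the contrary. We will construct a counterexample to Lemma \ref{pos}.

\emph{Step 1: normalization.}
For each $i$ choose $j_i$ with $\tau_{j_i}(p_i)\neq 0$. By (\ref{fix}), $P(j_i)=m_i\chi_i$ with $m_i>0$. The $\chi_i$ span $\Lambda_\QQ$, so $Q(j)=Q_0+jQ_1$ with $Q_0$, $Q_1$ linearly independent. In particular each ray of $\Lambda_\QQ$ contains $Q(j)$ for at most one $j$.

If two of the $w_i$ were equal, only one $\tau_j$ could be non-zero on the corresponding coordinate plane of $\Af^4$, contradicting Lemma \ref{tau}. So the $w_i$ are distinct, and so are the $j_i$. Number the coordinates so that $j_1<j_2<j_3<j_4$. Then $\chi_2$, $\chi_3$ lie in the interior of the cone spanned by $\chi_1$, $\chi_4$. It follows that $\tau_j=0$ unless $j_1\leq j\leq j_4$, and that $\tau_{j_1}$, $\tau_{j_4}$ are constant multiples of powers of $y_1$, $y_4$.

By the proof of Lemma \ref{tau}, $V(y)/\kk[t]e_2$ has dimension at least $j_1$ at every point $y$. Likewise $V(y)/\kk[t]e_1$ has dimension at least $N-j_4$. Since $U$ is reduced, $M$ is contained in the module generated by $t^{j_1}e_1$ and $t^{N-j_4}e_2$. Replacing $F$ by this module only shifts the indices of the $\tau_j$, up to signs. So we may assume
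$$0=j_1<j_2<j_3<j_4=N .$$
Notice that $c$ is then positive on $[0,N]$.

Now restrict everything to the plane $y_1=y_4=1$, where $\tau_0$ and $\tau_N$ are non-zero constants. There $e_1$ generates $V$, and $e_2=ae_1$ with $a_i\in\CC[y_2,y_3]$. By (\ref{sig}), $a_0$ is a non-zero constant. Rescaling $e_2$, we take $a_0=1$.

\emph{Step 2: leading forms.}
Define a degree $\delta$ on $\CC[y_2,y_3]$ by $\delta(y_i)=j_i(N-j_i)/m_i$. Consider a monomial $\prod_{i=1}^4 y_i^{\lambda_im_i}$ occurring in $\tau_j$, with $\lambda_i\in\QQ_{\geq 0}$. Comparing bidegrees, $P(j)=\sum\lambda_iP(j_i)$. Hence the numbers $\mu_i=\lambda_ic(j_i)/c(j)$ satisfy
$$\mu_i\geq 0,\qquad \sum\mu_i=1,\qquad \sum\mu_ij_i=j .$$

The function $\varphi(x)=x(N-x)/c(x)$ is strictly concave on $[0,N]$. This is clear if $c$ is constant. Otherwise the root $x_0$ of $c$ lies outside $[0,N]$, and $\varphi$ is the sum of an affine function and $x_0(N-x_0)/c(x)$, where $x_0(N-x_0)<0$.

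So the degree of our monomial, after restriction to the plane, is
$$\sum\lambda_ij_i(N-j_i)=c(j)\sum\mu_i\varphi(j_i)\leq c(j)\varphi(j)=j(N-j).$$
Equality holds only if $j=j_i$ for some $i$ and the monomial is $y_i^{m_i}$.

By (\ref{sig}) and Lemma \ref{deg}, $\delta(a_i)\leq i$. Let $A_i$ be the part of $a_i$ of degree exactly $i$, and put $A=\sum A_it^i$. Then $\sigma_r(A)$ is the part of $\sigma_r(a)$ of degree $r(N-r)$. Set
$$s=N-j_3,\quad s'=N-j_2,\quad u=y_3^{1/\delta(y_3)},\quad v=y_2^{1/\delta(y_2)}.$$
We have $0<s<s'<N$, and $A_i$ is homogeneous of degree $i$ in $u,v$, with non-negative rational exponents. Up to non-zero constants,
\begin{equation}
\label{mono}
\sigma_s(A)=u^{s(N-s)},\qquad \sigma_{s'}(A)=v^{s'(N-s')},\qquad \sigma_N(A)=1,
\end{equation}
and $\sigma_r(A)=0$ for all other $r\geq 1$.

\emph{Step 3: the Newton polygons.}
Let $B=\sum_{i<N}B_it^i$ be the inverse of $A$ modulo $t^N$. Each $B_i$ is homogeneous of degree $i$.

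Give $u$, $v$ the weights $1/(N-s)$, $1/(N-s')$. By (\ref{mono}), $\sigma_r(A)$ has degree at most $r$ for every $r$. By Lemma \ref{deg}, every $A_i$ has degree at most $1$.

Next give $u$, $v$ the weights $1/s$, $1/s'$. By (\ref{inv}) and (\ref{mono}), $\sigma_r(B)$ has degree at most $r$. So every $B_i$ has degree at most $1$.

Therefore, setting $t=1$, the pair $A,B$ satisfies the three assumptions of Lemma \ref{pos}. The first equality of (\ref{mono}) shows that $A(u,0)\neq 1$, and the second shows that $A$ involves $v$. This contradicts the lemma. \epf

\subsection{Conclusion.}

\begin{theorem}
\label{limit}
Let $\ec$ be a $G$-equivariant rank two bundle on $\PP^n\times Spec\,\CC[[t]]$, $n\geq 3$, where $G$ acts non-trivially on the first factor and trivially on the second. If the generic fibre of $\ec$ splits, then the special fibre $\ec_0$ splits.
\end{theorem}

\textbf{Proof.}
Restricting to a coordinate subspace on which $G$ acts non-trivially, we may assume $n=3$. Call the coordinates $y_1,\dots,y_4$ and give $t$ the bidegree $\chi_0=0$.

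The module of sections of the generic fibre is free and bigraded, so it has a homogeneous basis $e_1,e_2$. After dividing by a power of $t$, $\ec$ becomes a subsheaf of the free sheaf on $e_1,e_2$, with determinant $t^N$ for some $N$. As in Lemma \ref{conic}, the quotient $V$ is locally free of rank $N$ on $U$ and is killed by $t^N$. The kernel $M$ of $F\to V$ is a family of lattices. Since $t^{N+1}F\subset tM$, the sheaf $M/tM$ is the pull-back of $\ec_0$ to $U$.

As $\chi_0=0$, the function $P$ in (\ref{P}) is affine. By Proposition \ref{four}, with $c=1$, some $\tau_j$ is a non-zero constant. By Lemma \ref{tau}, $\ec_0$ splits. \epf

\begin{theorem}
\label{num}
Let $E$ be a $G$-equivariant rank two bundle on $\PP^n(\CC)$, $n\geq 4$. If $D(E)$ is the square of an element of $\Lambda_\QQ$, then $E$ splits. In particular this holds if $E$ has the equivariant Chern classes of a sum of two equivariant line bundles.
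\end{theorem}

\textbf{Proof.}
Suppose that $E$ does not split. By Lemma \ref{mult} the weights are distinct, so we may assume $n=4$ and $w_0<w_1<\dots<w_4$. Consider the family of lattices of Lemma \ref{conic}. No $\tau_j$ is a non-zero constant, and $P(j)=(j-j^*)(j\chi_0+\beta)$ by Lemma \ref{mult}.

Let $\pi$ be the linear form on $\Lambda_\QQ$ given by $\pi(x,x')=x'-w_0x$. It kills $\chi_0$ and is positive on $\chi_1,\dots,\chi_4$. Hence $c(j)=\pi(P(j))=(j-j^*)\pi(\beta)$ is positive whenever $\tau_j\neq 0$. In particular $\pi(\beta)\neq 0$, and $P=cQ$ with $Q(j)=(j\chi_0+\beta)/\pi(\beta)$. This contradicts Proposition \ref{four}. \epf

\section{Low degrees in $\PP^n$.}

We return to an algebraically closed field of any characteristic. If a rank two bundle $E$ restricts to a line as $\oc(a)\oplus\oc(b)$, we call $|a-b|$ the \emph{gap} of $E$ on this line. We denote by $\Theta(x)$ the largest number of positive divisors of a positive integer $\leq x$. Recall (\cite{HW}, Theorem 317) that
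\begin{equation}
\label{div}
\log\Theta(x)=O(\log x/\log\log x).
\end{equation}

\begin{lemma}
\label{gap}
In the situation of Lemma \ref{conic}, for each $l\geq 1$ there is an index $j$ such that $\tau_j(p_l)\neq 0$ and such that the first coordinate of $\eta_j$ is, up to sign, the gap of $E$ on the line $p_0p_l$.
\end{lemma}

\textbf{Proof.}
The module of sections of $E$ on this line is a bigraded free $\kk[t,y_l]$-module. Let $g_1,g_2$ be a homogeneous basis. Its matrix with respect to $e_1,e_2$ is invertible over $\kk[t^{\pm1},y_l]$, and its entries are monomials because $w_l\neq w_0$.

Reduce modulo $y_l$. After reordering and rescaling the $g_i$, we see that the diagonal entries are powers of $t$. Since the determinant is a unit, either one of the other two entries is zero, or both are constant multiples of powers of $t$. In the second case a homogeneous column operation over $\kk[t]$ brings us back to the first.

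So we may assume the matrix triangular, with diagonal $t^j,t^{N-j}$. Then $\tau_j(p_l)\neq 0$ and $\deg g_1-\deg g_2=\eta_j$. \epf

\begin{lemma}
\label{hyp}
Let $\alpha,\gamma\in\QQ$ with $\gamma\neq 0$, and let $K\geq 1$. The equation $(k-\alpha)(h+\alpha)=\gamma$ has at most $2\Theta(64K^6)$ solutions in integers with $|k|,|h|\leq K$.
\end{lemma}

\textbf{Proof.}
We may assume that there are three solutions. They are not collinear, and they satisfy $kh=-\alpha k+\alpha h+(\gamma+\alpha^2)$. Regard this as a linear system for the three coefficients. By Cramer's rule there is an integer $q$, with $0<q\leq 4K^2$, such that $q\alpha$ is an integer and $|q\alpha|\leq 4K^3$. For every solution, $qk-q\alpha$ divides the non-zero integer $q^2\gamma=(qk-q\alpha)(qh+q\alpha)$, whose absolute value is at most $64K^6$. \epf

\begin{theorem}
\label{low}
Let $E$ be a $G$-equivariant rank two bundle on $\PP^n$ whose gap on every coordinate line is at most $K$, where $K\geq 1$. If $E$ does not split, then
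$$n\leq 8\,\Theta(64K^6)+3 .$$
In particular $K\geq n^{c_0\log\log n}$ for large $n$, where $c_0>0$ is an absolute constant.
\end{theorem}

\textbf{Proof.}
Let $m$ be the number of distinct weights. By Lemma \ref{mult}, $n+1\leq 2m$, so it is enough to prove that $m-2\leq 4\Theta(64K^6)$. We may assume $m\geq 4$. Restrict $E$ to a coordinate $\PP^{m-1}$ with weights $w_0<\dots<w_{m-1}$. Put $x_l=w_l-w_0$ and $\theta=(0,1)$, so that $\chi_l=\chi_0+x_l\theta$.

First apply Lemma \ref{conic} with $t=y_0$. We can write $\eta_j=k\chi_0+d_0\theta$, where $k$ is an integer and $d_0$ does not depend on $j$. By (\ref{D}) there are rational numbers $\Delta$, $b$ such that
$$D(E)=\Delta\chi_0^2+2b\,\chi_0\theta+d_0^2\theta^2,\qquad
4P(j)=(k^2-\Delta)\chi_0+2(kd_0-b)\theta .$$
For $l\geq 1$ choose $j$ as in Lemma \ref{gap}, and let $k_l$ be the corresponding value of $k$. Then $|k_l|\leq K$, and (\ref{fix}) gives
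\begin{equation}
\label{xk}
k_l^2\neq\Delta,\qquad x_l\,(k_l^2-\Delta)=2(k_ld_0-b).
\end{equation}
Thus $k_l$ determines $x_l$, and the $k_l$ are distinct.

Let $\pi_l$ be the linear form with $\pi_l(\chi_l)=0$ and $\pi_l(\theta)=1$, extended multiplicatively to $Sym^2\Lambda_\QQ$. By (\ref{D}) and (\ref{fix}),
$$\pi_l(D(E))=(d_0-k_lx_l)^2 .$$

Now do the same on the hyperplane $y_0=0$, with $t=y_1$. We obtain a number $d_1$ with
\begin{equation}
\label{d1}
d_1^2=\pi_1(D(E))=d_0^2-2bx_1+\Delta x_1^2,
\end{equation}
and distinct integers $k'_l$, $l\geq 2$, such that $|k'_l|\leq K$ and
$$\pi_l(D(E))=\bigl(d_1-k'_l(x_l-x_1)\bigr)^2 .$$
The two square roots of $\pi_l(D(E))$ agree up to sign. Change the signs of $d_1$ and of all the $k'_l$ if necessary. Then for at least $(m-2)/2$ indices $l\geq 2$,
\begin{equation}
\label{match}
d_0-k_lx_l=d_1-k'_l(x_l-x_1).
\end{equation}

Set $\alpha=(d_0+d_1)/x_1$ and $\beta=(d_0-d_1)/x_1$. Equation (\ref{match}) can be written
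$$(k'_l-\beta)(x_l-x_1)=x_l(k_l-\beta).$$
On the other hand, (\ref{xk}) and (\ref{d1}) give
$$(x_l-x_1)(k_l^2-\Delta)=-x_1(k_l-\alpha)(k_l-\beta).$$
The left hand side is not zero, so $k_l\neq\alpha,\beta$. Eliminating $x_l-x_1$ between these two relations and using (\ref{xk}), we find $(k'_l-\beta)(k_l-\alpha)=-2(k_ld_0-b)/x_1$. Since $2d_0/x_1=\alpha+\beta$, this reads
$$(k_l-\alpha)(k'_l+\alpha)=\gamma,\qquad\mbox{where }\gamma=2(b-\alpha d_0)/x_1 .$$

If $\gamma=0$ then $k'_l=-\alpha$, which holds for at most one $l$. Otherwise Lemma \ref{hyp} applies. In both cases $(m-2)/2\leq 2\Theta(64K^6)$. The last assertion of the theorem follows from (\ref{div}). \epf

\begin{corollary}
\label{lowX}
There are absolute constants $c>0$ and $n_0$ with the following property. Let $X\subset\PP^n$, $n\geq n_0$, be a $G$-invariant locally complete intersection subscheme of codimension two and degree $d$, with $\omega_X\simeq\oc_X(e)$. If $d+|e|\leq n^{c\log\log n}$, then $X$ is a complete intersection.
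\end{corollary}

\textbf{Proof.}
Since $X$ is connected, $H^0(\omega_X(-e))$ is a free module of rank one over the local ring $H^0(\oc_X)$. It is spanned by eigenvectors of $G$, so one of them is a generator. Serre's construction applied to this generator gives an equivariant rank two bundle $E$, with $c_1=e+n+1$ and $c_2=d$, and a section of $E$ vanishing along $X$. If $E$ splits, $X$ is a complete intersection. By Theorem \ref{low}, it is enough to show that the gap of $E$ on any line $L$ is at most $6(d+|c_1|)^2$.

A general $\PP^3$ containing $L$ meets $X$ along a curve of degree $d$. Take a general plane $\Pi$ through $L$ in this $\PP^3$. On $\Pi$ the section vanishes along $L$ with some multiplicity $\mu$, $0\leq\mu\leq d$, and otherwise at finitely many points. Dividing by the equation of $\mu L$, we get a section of $E_\Pi(-\mu)$ whose zero scheme is finite, of length $z=d-\mu c_1+\mu^2$. Its restriction to $L$ yields
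$$0\to\oc_L(r)\to E_L(-\mu)\to\oc_L(c_1-2\mu-r)\to 0$$
with $0\leq r\leq z$. So the gap is at most $|2r+2\mu-c_1|\leq 6(d+|c_1|)^2$. \epf

\end{document}
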